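\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\lda}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\textbf{Higher order boundary conformally invariant problems without growth conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
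\maketitle

\begin{abstract}
We study nonnegative polyharmonic functions on the upper half space with a power nonlinearity on the boundary, together with their analogues of fractional order. Every dimension and every positive exponent is allowed, and nothing is assumed at infinity. Below the Sobolev exponent, every solution is one of the explicit solutions listed by Sun and Xiong, up to a remainder which obeys a universal scale invariant bound. At the Sobolev exponent we obtain bubbles plus polynomials when the term of fastest growth is absent. When that term is present, we prove that the universal bound fails. We also show that, in the absence of that term, the boundary condition of highest order alone determines the boundary values. This gives a classification, in all orders, under several nonlinear conformally covariant boundary conditions.
\end{abstract}

\tableofcontents

\section{Introduction}

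Caffarelli-Gidas-Spruck \cite{CGS} showed, with no hypothesis at infinity, that the positive entire solutions of $-\Delta u=u^{\frac{n+2}{n-2}}$ are the standard bubbles. The corresponding result for harmonic functions on the upper half space with $-\pa_tu=u^{\frac{n+1}{n-1}}$ on the boundary is due to Li-Zhu \cite{LZ} and Ou \cite{Ou}. For conformally invariant integral equations it is due to Chen-Li-Ou \cite{CLO} and Li \cite{Li}.

In higher order the boundary problem is less rigid. Sun-Xiong \cite{SX} considered
\be\label{eq:SX}
\begin{cases}
\Delta^m u=0&\text{in }\R^{n+1}_+,\\
\pa_t\Delta^ku=0&\text{on }\pa\R^{n+1}_+,\quad k=0,\dots,m-2,\\
(-1)^m\pa_t\Delta^{m-1}u=u^p&\text{on }\pa\R^{n+1}_+,
\end{cases}
\ee
for $2m<n+1$ and $1<p\le\frac{n+2m-1}{n-2m+1}$. They proved that a nonnegative $C^{2m}$ solution is a polynomial, to which a bubble may be added if $p$ is critical. For even $m$ they needed the hypothesis $u=o(|X|^{2m-1})$, which excludes the solutions $\frac{a}{(2m-1)!}t^{2m-1}+a^{1/p}$, $a>0$. They conjectured that, modulo polynomials, it excludes nothing else \cite[Remark 1.3]{SX}. They also proposed fractional orders and multiple nonlinear boundary conditions for later study.

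For $m=2$, Chen-Zhang \cite{CZ} treated two nonlinear boundary conditions, assuming that $u(x,0)$ decays at a prescribed rate. Sun-Wang-Zhang \cite{SWZ} added an interior nonlinearity, for $m=2$ and under finite volume conditions. For the related equation $(-\Delta)^\ga f=f^p$ in $\R^n$ with $\ga>1$, see Cao-Dai-Qin \cite{CDQ} and H. Yang \cite{YH}.

The purpose of this paper is to find what remains of the theorem of \cite{SX} when the growth hypothesis is removed, and to do so for all orders, dimensions and positive exponents. Fix $n\ge1$ and $\ga\in(0,\infty)\setminus\mathbb N$, and set
\[
m=\lceil\ga\rceil,\qquad b=2m-1-2\ga\in(-1,1),\qquad \Delta_b=\Delta+\frac bt\pa_t .
\]
Let $p^*=\frac{n+2\ga}{n-2\ga}$ if $2\ga<n$, and $p^*=\infty$ otherwise. For $0<p<\infty$ we consider
\be\label{eq:main}
\begin{cases}
\Delta_b^m u=0&\text{in }\R^{n+1}_+,\\
t^b\pa_t\Delta_b^ku=0&\text{on }\pa\R^{n+1}_+,\quad k=0,\dots,m-2,\\
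(-1)^mt^b\pa_t\Delta_b^{m-1}u=u^p&\text{on }\pa\R^{n+1}_+.
\end{cases}
\ee
These are the extension operators of Caffarelli-Silvestre \cite{CS}, R. Yang \cite{YR} and Case-Chang \cite{CC}. Solutions are smooth for $t>0$ and continuous for $t\ge0$, and the boundary conditions are limits in $\mathcal D'(\R^n)$ as $t\to0$. Problem \eqref{eq:SX} is the case $\ga=m-\frac12$.

For $\sigma>0$ let $\cP_\sigma(x,t)=c(n,\sigma)\,t^{2\sigma}(|x|^2+t^2)^{-\frac{n+2\sigma}2}$, normalized to have integral $1$ in $x$. Put
\[
K=(1-b)\prod_{k=1}^{m-1}2k(2k+1-b),\qquad H_a=\frac aK\,t^{2\ga}+a^{1/p},
\]
so that $K=(2m-1)!$ when $b=0$. Let $\sigma_j=|\ga-2j|$ for $0\le j\le m-1$. If $2\ga<n$, define the bubbles
\[
U^{(j)}_{x_0,\lda}=t^{\ga-\sigma_j}\,\cP_{\sigma_j}*\omega_{x_0,\lda}^{\frac n2-\sigma_j},\qquad
\omega_{x_0,\lda}(x)=\frac{\lda}{1+\lda^2|x-x_0|^2},\qquad x_0\in\R^n,\ \lda\ge0 .
\]

\begin{thm}\label{thm:A}
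Let $p>0$, let $u\ge0$ be a solution of \eqref{eq:main}, and let $f=u(\cdot,0)$. Then $a:=K\lim_{t\to\infty}t^{-2\ga}u(0,t)$ exists in $[0,\infty)$, and
\be\label{eq:split}
u=\cP_\ga*f+P+\frac aK\,t^{2\ga},\qquad P=\sum_{k=1}^{m-1}t^{2k}P_{2k}(x),
\ee
where $P$ is a polynomial of total degree less than $2\ga$. The following statements hold with $C=C(n,\ga,p)$.
\begin{itemize}
\item[(i)] If $m$ is odd, then $a=0$. If $a=0$, then $\deg P\le2m-2$.
\item[(ii)] If $p<p^*$, then $0\le f\le Ca^{1/p}$, and hence
\be\label{eq:univ}
|u-P-H_a|\le Ca^{1/p}\quad\text{in }\R^{n+1}_+ .
\ee
In particular, $u=P$ if $a=0$.
\item[(iii)] If $p=p^*$ and $a=0$, then $u=A_0U^{(0)}_{x_0,\lda}+P$ for some $x_0\in\R^n$ and $\lda\ge0$, where $A_0=A_0(n,\ga)>0$.
\item[(iv)] If $p>1$, then $|u-P-H_a|\le C\big(a^{1/p}+t^{-\frac{2\ga}{p-1}}\big)$ in $\R^{n+1}_+$.
\end{itemize}
\end{thm}

Thus, for subcritical $p$, the list conjectured in \cite{SX} is complete up to a universally bounded remainder. At the critical exponent one might expect the analogous alternative: either $a=0$ and $u$ is a bubble plus a polynomial, or $a>0$ and \eqref{eq:univ} holds. This is false in every admissible dimension.

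\begin{thm}\label{thm:B}
Let $m$ be even, $2\ga<n$ and $p=p^*$. There are nonnegative solutions $u_k=\cP_\ga*f_k+t^{2\ga}/K$ of \eqref{eq:main}, each periodic in $x_1,\dots,x_n$, such that $\max f_k\to\infty$. If $\ga=m-\frac12$, they are $C^{2m}$ up to the boundary.
\end{thm}

Our last theorem concerns the first $m-1$ boundary conditions. The operator $\Delta_b^m$ has $2m$ conformally covariant boundary operators $\bB_\beta$, of orders $\beta=2j$ and $\beta=2\ga-2j$, $0\le j\le m-1$; see Case \cite{Case}. We define them on solutions, in a convenient normalization, in Section \ref{sec:pre}. For $\ga=\frac32$ they are
\[
\bB_0u=u,\quad \bB_1u=\pa_tu,\quad \bB_2u=\tfrac12(\pa_t^2-\Delta_x)u,\quad \bB_3u=\tfrac16(\pa_t\Delta+2\Delta_x\pa_t)u .
\]

\begin{thm}\label{thm:C}
Let $0<p\le p^*$. Let $u\ge0$ be continuous for $t\ge0$ and satisfy
\[
\Delta_b^mu=0\quad\text{in }\R^{n+1}_+,\qquad (-1)^mK\,\bB_{2\ga}u=u^p\quad\text{on }\pa\R^{n+1}_+ .
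\]
If $m$ is even, assume that $u=o(|X|^{2\ga})$ at infinity.
\begin{itemize}
\item[(i)] If $p<p^*$, then $u(\cdot,0)=0$. If $p=p^*$, then $u(\cdot,0)=A_0\,\omega_{x_0,\lda}^{\frac n2-\ga}$ for some $x_0$ and $\lda\ge0$.
\item[(ii)] Let $p=p^*$. Suppose also that, for each $j=1,\dots,m-1$,
\[
\bB_{\beta_j}u=T_j\,u^{\frac{n-2\ga+2\beta_j}{n-2\ga}}\quad\text{on }\pa\R^{n+1}_+
\]
for some $\beta_j\in\{2j,2\ga-2j\}$ and some $T_j\in\R$. Then
\be\label{eq:multi}
u=\sum_{j=0}^{m-1}A_jU^{(j)}_{x_0,\lda}+\sum_{j=1}^{m-1}t^{2\ga-\beta_j}Q_j(x,t^2),
\ee
where $A_j=c(n,\ga,\beta_j)T_j$ for $j\ge1$, the $Q_j$ are polynomials, and every monomial of the second sum has total degree at most $2m-2$.
\end{itemize}
\end{thm}

\begin{rem}\label{rem:converse}
The function $f$ in \eqref{eq:split} solves
\be\label{eq:trace}
\kappa(-\Delta)^\ga f=f^p-(-1)^ma\quad\text{in }\R^n,
\ee
with $\kappa=\kappa(\ga)>0$. Conversely, let $f\ge0$ be a continuous solution of \eqref{eq:trace} and let $P$ have the stated form. Then \eqref{eq:split} solves \eqref{eq:main}, by Lemmas \ref{lem:factor}, \ref{lem:poisson} and \ref{lem:bc}. So the only further constraint on $P$ is that the sum be nonnegative. The signs of the individual $P_{2k}$ asserted in \cite{SX} need not hold when $m\ge4$, as the solution $t^2(1-t^2)^2$ shows.
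\end{rem}

\begin{rem}
We do not parametrize the solutions of \eqref{eq:trace} with $a>0$. We also do not know whether a single such solution can be unbounded when $p=p^*$.
\end{rem}

We follow \cite{SX} in separating the linear and the nonlinear effects, but we do not use the Kelvin transform. As in \cite{CC,Case}, we split $u$ into $m$ eigenfunctions of the hyperbolic Laplacian. Means over large hyperbolic spheres show that the leading component inherits the sign of $u$. Its Poisson representation then gives \eqref{eq:trace} without any use of the lower order boundary conditions. To estimate $f$, we combine test functions in the manner of Mitidieri-Pohozaev \cite{MP} with the doubling argument of Pol\'a\v cik-Quittner-Souplet \cite{PQS}. Theorem \ref{thm:B} rests on a dichotomy for periodic solutions which are monotone on a half period. Either they concentrate at their maximum, or they develop a nondegenerate zero, and then an arbitrarily tall bubble can be glued in at that zero.

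\medskip
\textbf{Notations:}

\smallskip
\begin{tabular}{ll}
$X$, $\theta$ & $X=(x,t)\in\R^n\times(0,\infty)=\R^{n+1}_+$ and $\theta=t\pa_t$\\
$D_r(x)$ & Euclidean ball in $\R^n$, with $D_r=D_r(0)$\\
$\mathcal B_r(X)$, $\ud V$ & ball and volume element of the hyperbolic metric $t^{-2}|\ud X|^2$\\
$L_\sigma$ & functions on $\R^n$ with $\int|f|(1+|x|)^{-n-2\sigma}\,\ud x<\infty$\\
$\chi_A$, $\fint$ & indicator function and integral average
\end{tabular}

\medskip
Convolutions are taken in $x$. For a Schwartz function $\varphi$ one has $|(-\Delta)^\sigma\varphi|\le C(1+|x|)^{-n-2\sigma}$, so $(-\Delta)^\sigma f$ is defined by duality for $f\in L_\sigma$.

\section{Preliminary}\label{sec:pre}

\subsection{Factorization}

Let $\cL=t^2\Delta_x+(\theta-\ga)^2$. The following identity is known \cite{CC,Case}; we include a short proof.

\begin{lem}\label{lem:factor}
$t^{2m}\Delta_b^m=\prod_{j=0}^{m-1}(\cL-\sigma_j^2)$.
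\end{lem}

\begin{proof}
We use induction on $m$, for all real $\ga$ and $b=2m-1-2\ga$. The case $m=1$ is the identity $t^2\Delta_{1-2\ga}=\cL-\ga^2$. With $Y=t^{-1}\pa_t$ we have $\Delta_{b+2}=\Delta_b+2Y$ and $Y\Delta_b=\Delta_{b+2}Y$. These give $\Delta_b^{k+1}=\Delta_{b+2}^k\Delta_{b-2k}$ for all $k\ge0$. Hence
\[
\Delta_b^m=\Delta_{b+2}^{m-1}\,t^{-2}(\cL-\ga^2).
\]
The pair $(m-1,b+2)$ corresponds to $\ga-2$, and $t^2(\theta-\ga+2)t^{-2}=\theta-\ga$. The induction hypothesis gives the remaining factors.
\end{proof}

Since $m-1<\ga<m$, the $\sigma_j$ are distinct, none is an integer, and
\be\label{eq:sigma}
\sigma_j\le2m-2-\ga<\ga=\sigma_0\qquad\text{for }j\ge1 .
\ee
Every solution of $\Delta_b^mu=0$ therefore splits uniquely as
\be\label{eq:comp}
u=\sum_{j=0}^{m-1}u_j,\qquad \cL u_j=\sigma_j^2u_j,\qquad u_j=\prod_{i\ne j}\frac{\cL-\sigma_i^2}{\sigma_j^2-\sigma_i^2}\,u .
\ee
The equation for $u_j$ has two other forms. The function $v_j=t^{\sigma_j-\ga}u_j$ solves $\Delta_{1-2\sigma_j}v_j=0$. The function $w_j=t^{\frac n2-\ga}u_j$ solves $\Delta_{\mathbb H}w_j=(\sigma_j^2-\frac{n^2}4)w_j$, where $\Delta_{\mathbb H}=t^2\Delta_x+\theta^2-n\theta$ is the hyperbolic Laplacian.

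\subsection{Dirichlet and Neumann data}

Call $v$ \emph{tempered} if $|v|\le C\big((1+|X|^2)/t\big)^A$ for some $C,A>0$. Let $\sigma\in(0,\infty)\setminus\mathbb N$, and define $c_0^\pm=1$ and $c_k^\pm=-c^\pm_{k-1}/(4k(k\pm\sigma))$. Recall that the Fourier transform of $\cP_\sigma(\cdot,t)$ is $\phi_\sigma(t|\xi|)$, where
\be\label{eq:bessel}
\phi_\sigma(r)=\frac{2^{1-\sigma}}{\Gamma(\sigma)}r^\sigma K_\sigma(r)=\sum_{k\ge0}\big(c_k^-+d_\sigma c_k^+r^{2\sigma}\big)(-r^2)^k,\qquad d_\sigma=\frac{\Gamma(-\sigma)}{4^\sigma\Gamma(\sigma)} .
\ee
Here $K_\sigma$ is the modified Bessel function, so $\phi_\sigma$ is positive and decays exponentially. The sign of $d_\ga$ is $(-1)^m$. We set $\kappa=K|d_\ga|$.

Expansions like the next one are classical on symmetric spaces; see van den Ban-Schlichtkrull \cite{BS}.

\begin{lem}\label{lem:exp}
Let $v$ be a tempered solution of $\Delta_{1-2\sigma}v=0$ in $\R^{n+1}_+$. There are unique $f,g\in\mathcal S'(\R^n)$, which we call the Dirichlet and Neumann data of $v$, such that
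\be\label{eq:exp}
v(\cdot,t)\sim\sum_{k\ge0}c_k^-t^{2k}\Delta_x^kf+\sum_{k\ge0}c_k^+t^{2\sigma+2k}\Delta_x^kg\quad\text{in }\mathcal S'(\R^n)\text{ as }t\to0 .
\ee
The expansion may be differentiated term by term. If $f=0$ or $g=0$, then both are polynomials and $v$ equals the resulting finite sum.
\end{lem}

\begin{proof}
By interior estimates on balls of radius $t/2$, each $\theta^lv$ is tempered with the same exponent $A$. Enlarge $A$ so that $2N-A\notin\{0,2\sigma\}$ for all integers $N$. For $\varphi\in\mathcal S$, the function $y_\varphi(t)=\int v(x,t)\varphi(x)\,\ud x$ is $O(t^{-A})$ as $t\to0$, and
\[
\theta(\theta-2\sigma)y_\varphi=-t^2y_{\Delta\varphi}.
\]
Here $O(\cdot)$ includes all $\theta$-derivatives. If $\beta\notin\{0,2\sigma\}$, any solution of $\theta(\theta-2\sigma)y=O(t^\beta)$ has the form $c+c't^{2\sigma}+O(t^\beta)$. None of the exponents $2k+2$ and $2\sigma+2k+2$, $k\ge0$, equals $0$ or $2\sigma$. By induction on $N$, every $y_\varphi$ is a linear combination of the powers $t^{2k}$ and $t^{2\sigma+2k}$ up to $O(t^{2N-A})$. The coefficients are successive pointwise limits of continuous functionals of $\varphi$, so they belong to $\mathcal S'$. The equation determines them from $f$ and $g$ as in \eqref{eq:exp}.

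On $\{\xi\ne0\}$, both $\hat v(\xi,t)$ and $\phi=\phi_\sigma(t|\xi|)$ solve $\theta(\theta-2\sigma)y=t^2|\xi|^2y$. Thus $t^{1-2\sigma}(\phi\,\pa_t\hat v-\hat v\,\pa_t\phi)$ is independent of $t$. It tends to $0$ in $\mathcal D'(\R^n\setminus\{0\})$ as $t\to\infty$, so $\hat v/\phi$ is independent of $t$. Letting $t\to0$ we find
\[
\hat v=\phi\hat f,\qquad \hat g=d_\sigma|\xi|^{2\sigma}\hat f\qquad\text{on }\{\xi\neq0\}.
\]
If $f=0$ or $g=0$, it follows that $f$, $g$ and $v(\cdot,t)$ are polynomials in $x$, of degree bounded independently of $t$. Subtract the finite sum \eqref{eq:exp} from $v$. The coefficients of highest degree in $x$ of the difference solve $\theta(\theta-2\sigma)y=0$ and vanish to infinite order at $t=0$. Hence the difference is zero.
\end{proof}

\begin{lem}\label{lem:poisson}
If $f\in L_\sigma$, then $\cP_\sigma*f$ is a tempered solution of $\Delta_{1-2\sigma}v=0$ with data $f$ and $d_\sigma(-\Delta)^\sigma f$.
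\end{lem}

\begin{proof}
The equation and the growth bound follow from the formula for $\cP_\sigma$. Let $\varphi\in C_c^\infty(D_R)$. By \eqref{eq:bessel} and Fourier inversion, $\cP_\sigma*\varphi$ has the expansion \eqref{eq:exp}, uniformly in $x$, with data $\varphi$ and $d_\sigma(-\Delta)^\sigma\varphi$. For $|x|\ge2R$ we also have $t^{-2\sigma}|\cP_\sigma*\varphi|\le C|x|^{-n-2\sigma}$. Now write $\int(\cP_\sigma*f)\varphi=\int f\,(\cP_\sigma*\varphi)$. Use the uniform expansion in $D_{2R}$ and dominated convergence outside.
\end{proof}

\subsection{Boundary operators}

Suppose that $\Delta_b^mu=0$ and that the components $u_j$ are tempered. We define $\bB_{\ga-\sigma_j}u$ and $\bB_{\ga+\sigma_j}u$ to be the Dirichlet and Neumann data of $v_j$. In other words, $\bB_{2j}u$ and $\bB_{2\ga-2j}u$ are the coefficients of $t^{2j}$ and $t^{2\ga-2j}$ in the expansion of $u_j$.

\begin{lem}\label{lem:bc}
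For such $u$, the boundary conditions in \eqref{eq:main} are equivalent to
\[
\bB_{2\ga-2j}u=0\quad(1\le j\le m-1),\qquad (-1)^mK\,\bB_{2\ga}u=u^p .
\]
\end{lem}

\begin{proof}
Since $2\ga-2j=1-b+2(m-1-j)$, summing the expansions of the $u_j$ gives
\[
u\sim\sum_{k\ge0}t^{2k}e_k+\sum_{k\ge0}t^{1-b+2k}o_k .
\]
For $k\le m-1$, the coefficient $o_k$ equals $\bB_{1-b+2k}u$ plus $x$-derivatives of the $\bB_{1-b+2i}u$ with $i<k$. We have $\Delta_bt^\beta=\beta(\beta-1+b)t^{\beta-2}$. So the first series contributes nothing to $\lim_{t\to0}t^b\pa_t\Delta_b^ku$. The second contributes $(1-b)\prod_{i=1}^k2i(2i+1-b)\,o_k$ plus $x$-derivatives of $o_0,\dots,o_{k-1}$. Both relations are triangular, which proves the lemma.
\end{proof}

\section{Polyharmonic functions without prescribed boundary data}

We use two classical facts about solutions of $\Delta_{\mathbb H}w=(\sigma^2-\frac{n^2}4)w$ with $\sigma>0$.
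\begin{itemize}
\item[(F1)] The mean of $w$ over $\pa\mathcal B_r(X)$ is $\varphi_\sigma(r)w(X)$. Here $\varphi_\sigma$ is the radial solution with $\varphi_\sigma(0)=1$, and $e^{(\frac n2-\sigma)r}\varphi_\sigma(r)$ has a finite positive limit as $r\to\infty$. See Helgason \cite{He}.
\item[(F2)] If $w\ge0$, then $w$ is the Poisson integral of a finite measure on $\R^n\cup\{\infty\}$. That is, $t^{\sigma-\frac n2}w=\cP_\sigma*\nu+ct^{2\sigma}$, where $c\ge0$ and $\nu\ge0$ is a measure with $\int(1+|y|)^{-n-2\sigma}\ud\nu<\infty$. See Sullivan \cite[Section 2]{Su}.
\end{itemize}

\begin{prop}\label{prop:lead}
Let $u\ge0$ be continuous for $t\ge0$, with $\Delta_b^mu=0$, and let $f=u(\cdot,0)$. Then all the $u_j$ are tempered, $f\in L_\ga$, and for some $a\ge0$
\[
u_0=\cP_\ga*f+\frac aK\,t^{2\ga},\qquad (-1)^mK\,\bB_{2\ga}u=\kappa(-\Delta)^\ga f+(-1)^ma .
\]
If $u=o(|X|^{2\ga})$ at infinity, then $a=0$.
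\end{prop}

\begin{proof}
Let $w=t^{\frac n2-\ga}u=\sum w_j$. By (F1),
\be\label{eq:mean}
0\le\fint_{\pa\mathcal B_r(X)}w=\sum_{j=0}^{m-1}\varphi_{\sigma_j}(r)\,w_j(X).
\ee
The $\varphi_{\sigma_j}$ are linearly independent on $[1,2]$, since they belong to distinct eigenvalues. Integrating \eqref{eq:mean} against a dual basis gives
\be\label{eq:local}
|w_j(X)|\le C\int_{\mathcal B_2(X)}w\,\ud V .
\ee
Let $O=(0,1)$ and let $d$ be the hyperbolic distance from $O$ to $X$. Then $e^d\le(1+|X|^2)/t$. By \eqref{eq:mean} at $O$, the integral of $w$ over $\mathcal B_{d+2}(O)\supset\mathcal B_2(X)$ is at most $Ce^{(\frac n2+\ga)d}$. Hence each $u_j$ is tempered.

Divide \eqref{eq:mean} by $\varphi_\ga(r)$ and let $r\to\infty$. By \eqref{eq:sigma} we obtain $w_0\ge0$. By (F2), $u_0=\cP_\ga*\nu+\frac aKt^{2\ga}$ with $a\ge0$. As $t\to0$, we have $u_0(\cdot,t)\to\nu$ in $\mathcal D'$, while $u_j(\cdot,t)\to0$ for $j\ge1$ by Lemma \ref{lem:exp} and \eqref{eq:sigma}. Thus $\nu=f\,\ud x$. The formula for $\bB_{2\ga}u$ follows from Lemma \ref{lem:poisson}. Finally, \eqref{eq:local} gives $at^{2\ga}\le C\sup_{\mathcal B_2((0,t))}u$, which proves the last assertion.
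\end{proof}

\begin{lem}\label{lem:degree}
Let $R=\sum_{j=1}^{m-1}R_j\not\equiv0$, where $\cL R_j=\sigma_j^2R_j$ and each $R_j$ is a finite sum of monomials in $(x,t)$ with positive real exponents of $t$. Let $d$ be the largest total degree which occurs. Suppose that $R+ct^{2\ga}$ is bounded below on $\{t\ge1\}$ for some $c\ge0$.
\begin{itemize}
\item[(i)] If $c=0$, then $d\le2m-2$.
\item[(ii)] If the $R_j$ are polynomials in $(x,t^2)$, then $d<2\ga$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\tilde R_j$ be the part of degree $d$ of $R_j$. Since $\cL$ commutes with dilations, $\cL\tilde R_j=\sigma_j^2\tilde R_j$. In particular $\tilde R=\sum\tilde R_j\not\equiv0$.

Suppose that $c=0$ or $d>2\ga$. Evaluating the lower bound at $\rho X$, dividing by $\rho^d$ and letting $\rho\to\infty$, we get $\tilde R\ge0$. Fix a hyperbolic ball $\mathcal B$ on which $\tilde R>0$. Dilations are isometries, and $\rho\mathcal B\subset\mathcal B_{\log\rho+C}(O)$ for $\rho\ge1$. By (F1) and \eqref{eq:sigma},
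\[
\rho^{d+\frac n2-\ga}\int_{\mathcal B}t^{\frac n2-\ga}\tilde R\,\ud V\le\int_{\mathcal B_{\log\rho+C}(O)}t^{\frac n2-\ga}\tilde R\,\ud V\le C\rho^{\frac n2+2m-2-\ga}.
\]
Hence $d\le2m-2$. This proves (i) and rules out $d>2\ga$.

If $d=2\ga$ in case (ii), then $d=2m-1$, so $\tilde R(x,1)$ is an odd polynomial. The same limit gives $\tilde R(x,1)\ge-c$. Thus $\tilde R\equiv0$, a contradiction.
\end{proof}

\section{Estimates for nonlinear boundary data}\label{sec:est}

After a dilation, \eqref{eq:trace} takes the form
\be\label{eq:f}
(-\Delta)^\ga f=f^p-a\quad\text{in }\mathcal D'(\R^n),\qquad 0\le f\in C(\R^n)\cap L_\ga ,
\ee
where, in this section, $a$ is any real number. Constants depend only on $n,\ga,p$. For $A>0$, the function
\be\label{eq:scale}
f_A(x)=A^{-1}f\big(A^{\frac{1-p}{2\ga}}x\big)
\ee
solves \eqref{eq:f} with $aA^{-p}$ in place of $a$.

Let $v=\cP_\ga*f$. From the formula for $\cP_\ga$, the function $t^{-2\ga}v(x,t)$ decreases to $0$ as $t\to\infty$, the function $t^nv(x,t)$ is nondecreasing in $t$, and
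\be\label{eq:dyadic}
\frac1C\fint_{D_t(x)}f\le v(x,t)\le C\sum_{j\ge0}2^{-2\ga j}\fint_{D_{2^jt}(x)}f .
\ee

Let $\Phi=c|x|^{2\ga-n}$, multiplied by $\log|x|$ if $2\ga-n$ is a nonnegative even integer, with $c$ chosen so that $\hat\Phi=|\xi|^{-2\ga}$ away from $0$. Fix a radially nonincreasing $\eta\in C_c^\infty(D_1)$ with $\eta=1$ on $D_{1/2}$, and let $E=\eta\Phi$. Then $E\in L^q$ for some $q>1$. Define $S$ by $(-\Delta)^\ga E=\delta_0-S$. The function $\hat E$ is smooth, and $\hat E-|\xi|^{-2\ga}$ decreases rapidly at infinity with all its derivatives. So $S=S_1+(-\Delta)^\ga S_2$ with $S_1,S_2\in\mathcal S$, and
\[
|S|+|\nabla S|\le C(1+|x|)^{-n-2\ga}.
\]
Testing the equation with $E*\varphi$, $\varphi\in C_c^\infty$, we obtain
\be\label{eq:param}
f=E*(-\Delta)^\ga f+S*f .
\ee

\begin{lem}\label{lem:test}
If $f$ solves \eqref{eq:f}, then $a\ge0$, and for all $R>0$
\[
R^{2\ga}\fint_{D_{2R}}f^p+\Big(\fint_{D_R}f^q\Big)^{1/q}\le C\big(aR^{2\ga}+v(0,R)\big).
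\]
\end{lem}

\begin{proof}
Testing with $\eta(x/4R)$ gives
\[
R^{-n}\int(f^p-a)\,\eta(x/4R)\,\ud x\le CR^{-2\ga}v(0,R).
\]
The right side tends to $0$ as $R\to\infty$, so $a\ge0$. The bound for $f^p$ follows. For the $L^q$ bound, apply \eqref{eq:param} to $f(R\,\cdot)$ and use Young's inequality on $D_1$.
\end{proof}

\begin{lem}\label{lem:unit}
If $f$ solves \eqref{eq:f} with $a\le1$, then $v\le C$ on $\{t\ge1\}$.
\end{lem}

\begin{proof}
Let $R_0$ be the least $R\ge1$ with $v(0,R)\le R^{2\ga}$. This inequality persists for $R\ge R_0$. For such $R$, Lemma \ref{lem:test} gives
\[
\fint_{D_R}f^p\le C,\qquad\Big(\fint_{D_R}f^q\Big)^{1/q}\le CR^{2\ga}.
\]
By H\"older's inequality, $\fint_{D_R}f\le CR^{2\ga\vartheta}$ with $\vartheta\in[0,1)$. Here $\vartheta=0$ if $p\ge1$, and $1=\frac{1-\vartheta}p+\frac\vartheta q$ if $p<1$. By \eqref{eq:dyadic}, $v(0,R_0)\le CR_0^{2\ga\vartheta}$.

Either $R_0=1$ or $v(0,R_0)=R_0^{2\ga}$. In both cases $R_0\le C$, and so $v(0,1)\le R_0^nv(0,R_0)\le C$. By translation invariance and \eqref{eq:dyadic}, the averages of $f$ over all unit balls are bounded by $C$. The same is then true for larger balls, and \eqref{eq:dyadic} gives the lemma.
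\end{proof}

We shall use the following theorem of Chen-Li-Ou \cite{CLO} and Li \cite{Li}. Let $2\ga<n$, and let $f\ge0$ be a continuous solution of $f=\Phi*f^p$. If $1<p<p^*$, then $f=0$. If $p=p^*$, then $f=c(n,\ga)\,\omega_{x_0,\lda}^{\frac n2-\ga}$ for some $x_0$ and $\lda\ge0$. For another derivation of this integral equation when $a=0$, see \cite{YH}.

\begin{prop}\label{prop:est}
Let $f$ solve \eqref{eq:f}.
\begin{itemize}
\item[(i)] If $p>1$, then $v(x,t)\le C\big(a^{1/p}+t^{-\frac{2\ga}{p-1}}\big)$.
\item[(ii)] If $p=p^*$ and $a=0$, then $f=c(n,\ga)\,\omega_{x_0,\lda}^{\frac n2-\ga}$ for some $x_0$ and $\lda\ge0$.
\item[(iii)] If $0<p<p^*$, then $f\le Ca^{1/p}$.
\end{itemize}
\end{prop}

\begin{proof}
For (i), apply Lemma \ref{lem:unit} to $f_A$ with $A=a^{1/p}+t^{-\frac{2\ga}{p-1}}$.

Next let $a=0$ and $p>1$. By (i), $v(x,R)\to0$ as $R\to\infty$. If $n\le2\ga$, Lemma \ref{lem:test} gives $\int_{D_R}f^p\to0$, so $f=0$. If $n>2\ga$, then \eqref{eq:param} for $f(R\,\cdot)$ gives
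\[
\big|f(x)-\big(\eta(\cdot/R)\Phi\big)*f^p(x)\big|\le Cv(x,R).
\]
By monotone convergence, $f=\Phi*f^p$. This proves (ii). It also shows that
\be\label{eq:liouville}
f=0\quad\text{whenever }a=0\text{ and }1<p<p^*.
\ee

For (iii), it suffices to prove that $f\le C$ when $a\le1$, since we may apply this to $f_A$ for every $A>a^{1/p}$.

\textbf{Case 1:} $p\le1$. By \eqref{eq:param} and Lemma \ref{lem:unit}, $f\le|E|*f+C$. Some convolution power of $|E|$ is bounded and compactly supported. Iterate the inequality that many times and use the bound on the averages of $f$. This gives $f\le C$.

\textbf{Case 2:} $1<p<p^*$. Suppose that $f_k$ are solutions with $a_k\le1$ and $f_k(x_k)\to\infty$. As in \cite{PQS}, there is $y_k$ such that $A_k:=f_k(y_k)\ge f_k(x_k)$ and
\[
f_k(x)\le2A_k\quad\text{for }|x-y_k|\le kA_k^{\frac{1-p}{2\ga}} .
\]
Indeed, otherwise repeated doubling would produce a convergent sequence along which $f_k$ is unbounded. Translate $y_k$ to $0$ and rescale by \eqref{eq:scale} with $A=A_k$. We obtain solutions $\tilde f_k$ with $\tilde a_k\to0$, $\tilde f_k(0)=1$ and $\tilde f_k\le2$ in $D_k$.

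By Lemma \ref{lem:unit} and \eqref{eq:dyadic}, $\int_{|x|>R}\tilde f_k|x|^{-n-2\ga}\,\ud x\le CR^{-2\ga}$ for $R\ge1$. By \eqref{eq:param}, the $\tilde f_k$ are locally equicontinuous. A subsequence therefore converges to a bounded solution of \eqref{eq:f} with $a=0$ which equals $1$ at the origin. This contradicts \eqref{eq:liouville}.
\end{proof}

\section{Proof of the classification theorems}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $a$ be the constant of Proposition \ref{prop:lead}. By that proposition and Lemma \ref{lem:bc}, $f$ solves \eqref{eq:trace} and $\bB_{2\ga-2j}u=0$ for $j\ge1$. Thus one of the two data of $v_j$ vanishes for each $j\ge1$. Lemma \ref{lem:exp} gives $u_j=t^{2j}Q_j(x,t^2)$ with $Q_j$ a polynomial. With $P=\sum_{j\ge1}u_j$, we have $u=\cP_\ga*f+P+\frac aKt^{2\ga}$.

The function $f(\kappa^{1/2\ga}\,\cdot)$ solves \eqref{eq:f} with the constant $(-1)^ma$. By Lemma \ref{lem:test} this constant is nonnegative, so $a=0$ if $m$ is odd. Proposition \ref{prop:est} now gives (ii), (iii) and (iv).

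In particular, $\cP_\ga*f$ is bounded on $\{t\ge1\}$ for every $p>0$. Since $u\ge0$, Lemma \ref{lem:degree} applies to $P$ and gives both bounds on its degree. Hence $P$ has the form in \eqref{eq:split}, and $t^{-2\ga}u(0,t)\to a/K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Proposition \ref{prop:lead}, $f=u(\cdot,0)$ again solves \eqref{eq:trace}. We have $a=0$, by Lemma \ref{lem:test} if $m$ is odd and by the growth hypothesis if $m$ is even. Proposition \ref{prop:est} gives (i).

In case (ii), $u_0=A_0U^{(0)}_{x_0,\lda}$. For $0<\sigma<\frac n2$ we have the classical identity (see Lieb \cite{Lieb})
\[
(-\Delta)^\sigma\omega_{x_0,\lda}^{\frac n2-\sigma}=4^\sigma\frac{\Gamma(\frac n2+\sigma)}{\Gamma(\frac n2-\sigma)}\,\omega_{x_0,\lda}^{\frac n2+\sigma}.
\]
By Lemma \ref{lem:poisson}, for either choice of $\beta_j$, $\bB_{\beta_j}U^{(j)}_{x_0,\lda}$ is a fixed nonzero multiple of $\omega_{x_0,\lda}^{\frac n2-\ga+\beta_j}$. By (i), $\bB_{\beta_j}u$ is a fixed multiple of $T_j$ times the same function. So there is $A_j=c(n,\ga,\beta_j)T_j$ such that $R_j=u_j-A_jU^{(j)}_{x_0,\lda}$ satisfies $\bB_{\beta_j}R_j=0$. Lemma \ref{lem:exp} yields $R_j=t^{2\ga-\beta_j}Q_j(x,t^2)$.

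Since $\omega_{x_0,\lda}\le C_\lda|x-x_0|^{-2}$, we have $U^{(j)}_{x_0,\lda}\le C_\lda t^{\ga+\sigma_j-n}$, which is bounded on $\{t\ge1\}$. Hence $\sum R_j$ is bounded below there, and Lemma \ref{lem:degree}(i) gives the bound on the degrees.
\end{proof}

\section{Blow up at the critical exponent}

In this section $m$ is even, so $\ga>1$. Let $\al=n-2\ga>0$ and $p=p^*$. We identify $\T=\R^n/2\pi\mathbb Z^n$ with $[-\pi,\pi]^n$ and write $e=(\pi,\dots,\pi)$. A function on $\T$ or on $\R^n$ is called \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates. Theorem \ref{thm:B} will follow from:

\begin{prop}\label{prop:torus}
There are $\lda_k>0$ and nonzero functions $0\le f_k\in C^2(\T)$ such that
\[
(-\Delta)^\ga f_k=\lda_k\Big(f_k^p-\fint_\T f_k^p\Big),\qquad \frac{\max f_k^p}{\fint_\T f_k^p}\to\infty .
\]
\end{prop}

\subsection{Monotone periodic functions}

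Let
\[
\cG h=\frac1{\Gamma(\ga)}\int_0^\infty s^{\ga-1}\Big(e^{s\Delta}h-\fint_\T h\Big)\ud s ,
\]
so that $(-\Delta)^\ga\cG h=h-\fint_\T h$. Comparing the heat kernels of $\T$ and $\R^n$ shows that the kernel of $\cG$ is $\Phi+G_0$, with $G_0$ continuous on $[-\frac{3\pi}2,\frac{3\pi}2]^n$. Fix $0<\nu<\min\{1,2\ga-2\}$. By the smoothing estimates for $e^{s\Delta}$, there is $C_0\ge1$ with
\be\label{eq:G1}
\|\cG h-\cG h(e)\|_{C^{2,\nu}}\le C_0\|h\|_\infty .
\ee

Suppose that $h\in C^1(\T)$ is symmetric and that $\pa_1h\ge0$ for $0\le x_1\le\pi$. Then
\be\label{eq:G2}
\pa_1\cG h\ge c_0\,\ell(h)\sin x_1\quad\text{for }0\le x_1\le\pi,\qquad \ell(h):=\fint_\T\pa_1h\,\sin x_1 ,
\ee
with $c_0=c_0(n,\ga)>0$. Indeed, $\pa_1e^{s\Delta}h$ solves the heat equation on $(0,\pi)\times(\R/2\pi\mathbb Z)^{n-1}$ with zero boundary values. The corresponding kernel is nonnegative, and it is at least $c\sin x_1\sin y_1$ for $1\le s\le2$.

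Given $\Lambda\ge1$ and $\delta>0$, let $\cK$ be the set of symmetric functions $g$ on $\T$ with
\[
g(e)=1,\quad g(0)\ge0,\quad\|g-1\|_{C^{2,\nu}}\le2C_0\Lambda,\quad\pa_1g\ge\delta\sin x_1\ \text{ for }0\le x_1\le\pi .
\]
It is a compact convex subset of $C^2(\T)$. For small $\delta$ it contains $1-\delta\sum_i(1+\cos x_i)$. Every $g\in\cK$ satisfies
\be\label{eq:quad}
0\le g\le1,\qquad 2\pi^{-2}\delta|x|^2\le g(x)-g(0)\le C\Lambda|x|^2 .
\ee
When $\cG h(e)>\cG h(0)$, put
\[
\lda(h)=\min\Big\{\Lambda,\frac1{\cG h(e)-\cG h(0)}\Big\},\qquad \mathcal T(h)=1+\lda(h)\big(\cG h-\cG h(e)\big).
\]
Then $\mathcal T(h)(0)\ge0$, and
\be\label{eq:alt}
\mathcal T(h)(0)=0\quad\text{or}\quad\lda(h)=\Lambda .
\ee

\begin{lem}\label{lem:outer}
Let $\lda_0=1/(2C_0)$. For every large $\Lambda$ there are $\delta,\va>0$ such that $\cK\ne\emptyset$ and the following holds. If $g\in\cK$ and $h$ is symmetric with $\|h-g^p\|_\infty\le\va$, then $\cG h(e)>\cG h(0)$, $\lda(h)\in[\lda_0,\Lambda]$ and $\mathcal T(h)\in\cK$.
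\end{lem}

\begin{proof}
The $x_1$-derivative of a symmetric $C^2$ function vanishes at $x_1=0$ and $x_1=\pi$. So \eqref{eq:G1} and \eqref{eq:G2} give
\be\label{eq:G3}
\pa_1\cG h\ge\big(c_0\ell(g^p)-C\va\big)\sin x_1\quad\text{for }0\le x_1\le\pi .
\ee
Assume that $c_0p2^{-p}\Lambda\ge2$, and let $s=1/(2pC_0\Lambda)\le\frac12$. Consider the functions $g$ which satisfy the conditions defining $\cK$ with $\delta=0$, and also $g(0)\le1-s$. They form a compact set of nonconstant functions. Hence $c_0\ell(g^p)\ge c_\Lambda>0$ on this set. Choose $\delta\le\lda_0c_\Lambda/2$ so small that $\cK\neq\emptyset$. Then choose $\va\le s$ with $C\va\le\delta/\Lambda$ in \eqref{eq:G3}.

If $g(0)\le1-s$, then \eqref{eq:G3} gives $\pa_1\cG h\ge(\delta/\lda_0)\sin x_1$. Also $\lda(h)\ge\lda_0$, by \eqref{eq:G1} and $\|h\|_\infty\le2$.

If $g(0)>1-s$, then $g\ge\frac12$ and $\ell(g^p)\ge p2^{-p}\delta$. Now \eqref{eq:G3} gives $\pa_1\cG h\ge(\delta/\Lambda)\sin x_1$. Also $\|h-1\|_\infty\le2ps$ and $\cG h=\cG(h-1)$, so $\lda(h)=\Lambda$ by \eqref{eq:G1}.

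In both cases $\cG h(e)>\cG h(0)$ and $\pa_1\mathcal T(h)\ge\delta\sin x_1$. The $C^{2,\nu}$ bound follows from \eqref{eq:G1}.
\end{proof}

\subsection{The linearized equation at a bubble}

Let $U=c(1+|y|^2)^{-\al/2}$, $c>0$, be normalized by $U=\Phi*U^p$. Note that $U^{p-1}$ decays like $|y|^{-4\ga}$. Let $\mathcal X$ be the space of symmetric functions in $L^\infty(\R^n)$, and let $\mathcal A\psi=p\,\Phi*(U^{p-1}\psi)$. The family
\be\label{eq:cpt}
\{\Phi*\zeta:\ |\zeta|\le U^{p-1}\}
\ee
is bounded, equicontinuous and uniformly small at infinity. So it is precompact in $L^\infty$, and $\mathcal A$ is compact on $\mathcal X$.

\begin{lem}\label{lem:inner}
The map $\mathcal X\times\R\to\mathcal X$, $(\psi,\tau)\mapsto\psi-\mathcal A\psi-\tau$, has a bounded linear right inverse $\mathcal R$.
\end{lem}

\begin{proof}
We first recall why the bubble is nondegenerate, following D\'avila-del Pino-Sire \cite{DDS}. Let $\psi=\mathcal A\psi$ be bounded. For $\beta>2\ga$ and $\beta\ne n$ we have
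\[
\Phi*(1+|y|)^{-\beta}\le C(1+|y|)^{-\min\{\beta-2\ga,\al\}} .
\]
Finitely many applications give $|\psi|\le CU$. Under stereographic projection, $\psi/U$ becomes a bounded eigenfunction of the Riesz kernel of $\mathbb S^n$, whose eigenvalue is $1/p$ times that of the constants. By the Funk-Hecke formula, the eigenvalue on spherical harmonics of degree $k$ is proportional to $\Gamma(k+\frac n2-\ga)/\Gamma(k+\frac n2+\ga)$. This is strictly decreasing in $k$, and the ratio $1/p$ occurs at $k=1$. Hence the kernel of $I-\mathcal A$ in $\mathcal X$ is spanned by $Z=\frac\al2U+y\cdot\nabla U$.

By the Fredholm alternative, the range of $I-\mathcal A$ is $\{\zeta:\int U^{p-1}Z\zeta=0\}$. The constant function $1$ is not in this range, because
\[
\int U^{p-1}Z=\Big(\frac\al2-\frac np\Big)\int U^p=-\frac{\al^2}{2(n+2\ga)}\int U^p\ne0 .
\]
So the map in the lemma is onto and has a one dimensional kernel.
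\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Proposition \ref{prop:torus}]
Fix a large $\Lambda$, and let $\delta,\va$ be as in Lemma \ref{lem:outer}. In Steps 1 and 2, constants may depend on $\Lambda$. Fix $\vartheta$ with
\[
\frac{\al}{2\al+4}<\vartheta<\min\Big\{\frac12,\frac\al4\Big\}.
\]
The small parameter $\mu$ will be the width of the bubble. Set $r=\mu^\vartheta$ and $R=r/\mu$. Using $\ga>1$, we have as $\mu\to0$
\be\label{eq:scales}
\mu^{\al/2}\le r^2,\qquad R^{-n}\le\mu^{\al/2}r^2,\qquad \mu^{\al/2}r^{-\al}\to0,\qquad r^2=o\big(\mu^{\frac\al{\al+2}}\big).
\ee
The last relation is equivalent to $\mu^{\al/2}r^2=o(R^{-\al})$.

\medskip
\textbf{Step 1: a fixed point.} Let $\mathcal Y=\{\psi\in\mathcal X:\|\psi\|_\infty\le C_1\mu^{\al/2}r^2\}$, with $C_1$ to be chosen. For $\psi\in\mathcal Y$ we have $|\psi|\le o(1)U$ in $D_R$. We take $\mu$ so small that $|\psi|\le U/2$ there. Given $(g,\lda,\psi)\in\cK\times[\lda_0,\Lambda]\times\mathcal Y$, put $M=\lda^{-\frac1{p-1}}\mu^{-\al/2}$ and define in turn
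\begin{align*}
F(x)&=M(U+\psi)(x/\mu)\quad\text{in }D_r,\qquad \rho=\lda\,\chi_{D_r}F^p,\\
\zeta(y)&=M^{-1}\chi_{D_R}(y)\,\big[g-g(0)+G_0*\rho\big](\mu y),\\
(\psi',\tau)&=\mathcal R\Big(\zeta+\Phi*\big[\chi_{D_R}(U+\psi)^p-U^p-pU^{p-1}\psi\big]\Big),\\
f&=g+\cG\rho+M\tau,\qquad h=\chi_{\T\setminus D_r}|f|^p+\chi_{D_r}\,g(0)^p .
\end{align*}
Since $\lda M^{p-1}\mu^{2\ga}=1$, we have
\be\label{eq:rho}
\Phi*\rho(x)=M\,\Phi*\big[\chi_{D_R}(U+\psi)^p\big](x/\mu)\le C\mu^{\al/2}|x|^{-\al},\qquad \frac1C\le\mu^{-\al/2}\int\rho\le C .
\ee
By \eqref{eq:quad}, \eqref{eq:scales} and \eqref{eq:rho}, $\|\zeta\|_\infty\le C\mu^{\al/2}r^2$.

The bracket in the definition of $(\psi',\tau)$ is bounded by $o(1)U^{p-1}\|\psi\|_\infty$ in $D_R$, and by $U^p+pU^{p-1}\|\psi\|_\infty$ outside. By scaling, $\|\Phi*(\chi_{\R^n\setminus D_R}|y|^{-\beta})\|_\infty\le CR^{2\ga-\beta}$ for $\beta>2\ga$. Therefore
\[
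\|\psi'\|_\infty+|\tau|\le C\big(\mu^{\al/2}r^2+R^{-n}\big)+o(1)\|\psi\|_\infty\le\big(C_2+o(1)C_1\big)\mu^{\al/2}r^2 ,
\]
with $C_2$ independent of $C_1$. Choose $C_1=2C_2$. For small $\mu$ we get
\be\label{eq:tau}
\psi'\in\mathcal Y,\qquad M|\tau|\le Cr^2 .
\ee
By \eqref{eq:scales}--\eqref{eq:tau}, $f-g=o(1)$ uniformly outside $D_r$. Inside $D_r$ we have $g-g(0)=O(r^2)$. Hence
\be\label{eq:h}
\|h-g^p\|_\infty\to0\quad\text{as }\mu\to0,\text{ uniformly in }(g,\lda,\psi).
\ee

By Lemma \ref{lem:outer}, for small $\mu$ the map $(g,\lda,\psi)\mapsto(\mathcal T(h),\lda(h),\psi')$ sends $\cK\times[\lda_0,\Lambda]\times\mathcal Y$ into itself. It is continuous in $C^2(\T)\times\R\times\mathcal X$. Its image is precompact, because $\cK$ is compact, the functions $\zeta$ are equicontinuous on $D_R$, and \eqref{eq:cpt} is precompact. By Schauder's theorem it has a fixed point. We select one, $(g_\mu,\lda_\mu,\psi_\mu)$, for each small $\mu$.

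\medskip
\textbf{Step 2: a bubble at a zero.} Suppose that, for some $\Lambda$, we have $g_\mu(0)=0$ along a sequence $\mu\to0$. We drop the index $\mu$. The identity $\psi'=\psi$ means that
\[
U+\psi=\Phi*\big[\chi_{D_R}(U+\psi)^p\big]+\zeta+\tau .
\]
Multiplying by $M$ and using \eqref{eq:rho}, we find in $D_r$
\[
F=\Phi*\rho+g+G_0*\rho+M\tau=f .
\]
In particular $f>0$ in $D_r$. Outside $D_r$, \eqref{eq:quad} and \eqref{eq:scales}--\eqref{eq:tau} give, for small $\mu$,
\[
f(x)\ge c|x|^2+c\mu^{\al/2}|x|^{-\al}-Cr^2\ge c\mu^{\frac\al{\al+2}}-Cr^2>0 .
\]
Thus $\lda h+\rho=\lda f^p$ on $\T$. Since $g-\lda\cG h$ is constant, so is $f-\lda\cG(f^p)$. Hence $f\in C^2(\T)$ solves the equation of the proposition. Moreover $\fint_\T f^p\le C$ by \eqref{eq:rho} and \eqref{eq:h}, while $\max f\ge MU(0)/2\to\infty$. The proposition holds in this case.

\medskip
\textbf{Step 3: concentration at the maximum.} In the remaining case, for every large $\Lambda$ we have $g_\mu(0)>0$ for all small $\mu$. Then $\lda_\mu=\Lambda$ by \eqref{eq:alt}. Let $\mu\to0$ along a subsequence and use \eqref{eq:h}. We obtain $g_\Lambda\in\cK$ such that $g_\Lambda-\Lambda\cG(g_\Lambda^p)$ is constant. So $g_\Lambda$ solves the equation of the proposition, with $0\le g_\Lambda\le1=g_\Lambda(e)$. By \eqref{eq:G2},
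\[
\ell(g_\Lambda^p)=p\fint_\T g_\Lambda^{p-1}\,\pa_1g_\Lambda\,\sin x_1\ge pc_0\Lambda\,\ell(g_\Lambda^p)\fint_\T g_\Lambda^{p-1}\sin^2x_1 .
\]
Since $\ell(g_\Lambda^p)>0$, the last average is at most $1/(pc_0\Lambda)$. Hence $g_\Lambda\to0$ in measure as $\Lambda\to\infty$, and $\fint_\T g_\Lambda^p\to0$. The proposition holds in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take the functions of Proposition \ref{prop:torus}, divide each by $(\fint_\T f_k^p)^{1/p}$, and dilate. This gives periodic functions, still denoted by $f_k\ge0$, with
\[
\kappa(-\Delta)^\ga f_k=f_k^p-1,\qquad\max f_k\to\infty .
\]
The function $u_k=\cP_\ga*f_k+t^{2\ga}/K$ satisfies $\cL u_k=\ga^2u_k$, so it has only the leading component in \eqref{eq:comp}. It solves \eqref{eq:main} by Lemmas \ref{lem:factor}, \ref{lem:poisson} and \ref{lem:bc}.

Since $f_k\in C^2$ and $p>1$, we have $f_k^p\in C^{1,\nu'}$ for some $\nu'\in(0,1)$. If $\ga=m-\frac12$, the equation gives $f_k\in C^{2m,\nu'}$. The Schauder estimates of \cite{ADN}, with the boundary operators $u$ and $\pa_t\Delta^iu$, $i\le m-2$, then show that $u_k$ is $C^{2m}$ up to the boundary.
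\end{proof}

\section{An application to conformal geometry}

Let $\ga=m-\frac12<\frac n2$. A M\"obius map identifies the closed half space with the closed unit ball minus a boundary point $N$. A smooth conformal metric on this set has the form $g=u^{\frac4{n-2\ga}}|\ud X|^2$ with $u>0$. Its $Q$-curvature of order $2m$ vanishes exactly when $\Delta^mu=0$. In that case its boundary curvature of order $\beta$ is, up to a normalizing factor,
\[
T^{(\beta)}=u^{-\frac{n-2\ga+2\beta}{n-2\ga}}\,\bB_\beta u .
\]

\begin{cor}
Suppose that $g$ is $Q$-flat and that $(-1)^mT^{(2m-1)}$ is a positive constant.
\begin{itemize}
\item[(i)] If $m$ is odd, the metric induced on the boundary extends across $N$ to a round metric, however singular $g$ may be at $N$.
\item[(ii)] For any $m$, suppose that $u$ is bounded, as it is when $g$ is smooth at $N$. Suppose also that $T^{(\beta_j)}$ is constant for some $\beta_j\in\{2j,2m-1-2j\}$, for each $1\le j\le m-1$. Then the $m$ constants determine $g$ up to a M\"obius transformation of the ball.
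\end{itemize}
\end{cor}

\begin{proof}
After multiplying $u$ by a constant, Theorem \ref{thm:C} applies with $p=p^*$. Its first part gives (i). In (ii), the second sum in \eqref{eq:multi} is bounded on $\{t\ge1\}$ and consists of monomials of positive degree, so it vanishes. The parameters $x_0$ and $\lda$ are removed by a translation and a dilation.
\end{proof}

For $m=2$ and the constants of the Euclidean ball, the smooth case of (ii) was proved by Chen-Zhang \cite{CZ}.

\end{document}
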